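\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\W}{W_0^{1,p}}
\newcommand{\intO}{\int_\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{On the shape of the threshold curve for $(p,q)$-Laplace equations
with two parameters\footnote{AMS Subject Classifications: 35J92, 35P30, 35B09, 35B32}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bobkov and Tanaka showed that a continuous monotone curve in the $(\alpha,\beta)$ plane
separates existence from non-existence of positive solutions of the Dirichlet problem for
$-\Delta_p u-\Delta_q u=\alpha|u|^{p-2}u+\beta|u|^{q-2}u$.
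We sharpen this theorem for all $1<q<p$ and all bounded $C^2$-domains.
The non-trivial arc of the curve is a strictly decreasing, locally bi-Lipschitz graph.
A point of the closed arc carries a positive solution if and only if the arc is neither
horizontal nor vertical there. We find the exact leading term of the curve at a horizontal or
vertical end. The Lipschitz regularity cannot be improved to differentiability: in every
dimension $N\geq 2$ the curve can have a corner. Finally, the curve is convex for every domain
if and only if $N=1$.

\smallskip
\noindent{\bf keywords}: $(p,q)$-Laplacian, threshold curve, extremal solution,
super-solution, linearization, Picone identity, dumbbell domain
\end{abstract}

\section{Introduction}

This article deals with the set of parameters $(\alpha,\beta)\in\R^2$ for which the problem
$$
\left\{
\begin{aligned}
-\Delta_p u-\Delta_q u&=\alpha|u|^{p-2}u+\beta|u|^{q-2}u &&\text{in }\Omega,\\
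u&=0 &&\text{on }\partial\Omega
\end{aligned}
\right.
\leqno{(GEV;\alpha,\beta)}
$$
has a positive solution. Here $1<q<p<\infty$, $\Delta_r u={\rm div}(|\nabla u|^{r-2}\nabla u)$,
and $\Omega\subset\R^N$, $N\ge1$, is a bounded domain of class $C^2$.
Solutions are weak solutions in $\W=\W(\Omega)$, and $\|\cdot\|_r$ is the $L^r$-norm.
Every non-trivial non-negative solution belongs to the interior $\Pos$ of the positive cone of
$C_0^1(\overline\Omega)$, see \cite{BT15}.

Let $\lambda_1(r)$ be the first Dirichlet eigenvalue of $-\Delta_r$, and let $\varphi_r\in\Pos$
be the first eigenfunction with $\|\varphi_r\|_r=1$. Put
$$
\alpha_*:=\frac{\|\nabla\varphi_q\|_p^p}{\|\varphi_q\|_p^p},\qquad
\beta_*:=\frac{\|\nabla\varphi_p\|_q^q}{\|\varphi_p\|_q^q},
$$
and, for $\alpha\ge\lambda_1(p)$,
$$
b(\alpha):=\sup\{\beta\in\R:\ (GEV;\alpha,\beta)\text{ has a positive solution}\}.
$$

One-parameter versions of the problem were studied in \cite{MT,KTT}.
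The two-parameter problem was introduced by Bobkov and Tanaka \cite{BT15}. Their main theorem
gives a continuous monotone curve $\mathcal C$ which separates existence from non-existence.
The part of $\mathcal C$ in the half-plane $\alpha>\lambda_1(p)$ is the graph of $b$.
(This function is called $\beta_{ps}$ in \cite{BT18,BT22}.)
Analogous curves were constructed for fractional operators in \cite{BS} and for double-phase
operators in \cite{GG}. We quote three results which will be used below.
The first one collects the known facts on existence; see \cite[Section 1.2]{BT22} for an overview.

\begin{theorem}[\cite{BT15,BT18,BT20,BT22}]\label{thm:known}
The following assertions hold:
\begin{itemize}
\item[{\rm(i)}] $\varphi_p$ is not an eigenfunction of $-\Delta_q$, $\lambda_1(p)<\alpha_*$, and
$\lambda_1(q)<\beta_*\le b(\lambda_1(p))<\infty$.
\item[{\rm(ii)}] $b$ is finite, continuous and non-increasing on $(\lambda_1(p),\infty)$.
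Moreover, $b(\alpha)>\lambda_1(q)$ for $\alpha<\alpha_*$, and $b(\alpha)=\lambda_1(q)$ for
$\alpha\ge\alpha_*$.
\item[{\rm(iii)}] In the cases $\alpha<\lambda_1(p)$, $\lambda_1(p)<\alpha<\alpha_*$ and
$\alpha\ge\alpha_*$, a positive solution exists if and only if $\beta>\lambda_1(q)$,
$\beta\le b(\alpha)$ and $\beta<\lambda_1(q)$, respectively.
\item[{\rm(iv)}] For $\alpha=\lambda_1(p)$, a positive solution exists if
$\lambda_1(q)<\beta<b(\lambda_1(p))$, and also if $\beta=b(\lambda_1(p))>\beta_*$.
\end{itemize}
\end{theorem}

The second result concerns the curve up to which the Nehari manifold method applies,
$$
b_{\mathcal N}(\alpha):=\inf\left\{\frac{\|\nabla u\|_q^q}{\|u\|_q^q}:\
u\in\W\setminus\{0\},\ \|\nabla u\|_p^p\le\alpha\|u\|_p^p\right\}.
$$

\begin{theorem}[{\cite[Proposition 7 and Theorem 2.7]{BT18}}]\label{thm:nehari}
Let $\lambda_1(p)<\alpha<\alpha_*$ and $\beta=b_{\mathcal N}(\alpha)$. Then $\beta>\lambda_1(q)$, and
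$(GEV;\alpha,\beta)$ has a positive solution $u$ of zero energy, that is,
$\|\nabla u\|_p^p=\alpha\|u\|_p^p$ and $\|\nabla u\|_q^q=\beta\|u\|_q^q$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 1.6 and Theorem 1.8]{BT20}}]\label{thm:picone}
Let $2\le p<q+1$ and $q(q+1-p)^{p-2}\ge(p-q)^{p-1}$. Then all positive differentiable
functions $u,v$ satisfy
$$
|\nabla u|^{p-2}\nabla u\cdot\nabla(v^qu^{1-q})\le
|\nabla v|^{p-2}\nabla v\cdot\nabla(v^{q-p+1}u^{p-q}).
$$
\end{theorem}

It is also known that $b_{\mathcal N}<b$ on $(\lambda_1(p),\alpha_*)$, and that
$b(\lambda_1(p))>\beta_*$ if $p>2q$ and $\partial\Omega$ is connected \cite{BT22}.
An abstract treatment of the role of the relation $p=2q$ is given in \cite{B26}.
However, as stressed in \cite{BT22}, little is known about the function $b$ itself.
The results above do not exclude flat pieces of its graph. They give no modulus of continuity and
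no rate at either end. They also leave open the solvability at the left end of the graph when
$b(\lambda_1(p))=\beta_*$, a question raised in \cite[Section 1.3]{BT22}.
These are the subjects of the present article.

\section{Main results}

We call a positive solution of $(GEV;\alpha,b(\alpha))$ an \emph{extremal solution at $\alpha$}.
Our first result bounds the slope of $\mathcal C$ from both sides by the size of extremal solutions.

\begin{theorem}\label{thm:slope}
There exists $c=c(p,q,\Omega)>0$ such that, for $\lambda_1(p)\le\alpha_1<\alpha_2\le\alpha_*$
and any extremal solutions $u_i$ at $\alpha_i$,
\begin{equation}\label{eq:slope}
c\,\|u_2\|_\infty^{p-q}\le\frac{b(\alpha_1)-b(\alpha_2)}{\alpha_2-\alpha_1}\le\|u_1\|_\infty^{p-q}.
\end{equation}
Each inequality holds as soon as the solution appearing in it exists. Moreover:
\begin{itemize}
\item[{\rm(i)}] $b$ is continuous and strictly decreasing on the closed interval
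$[\lambda_1(p),\alpha_*]$, and locally bi-Lipschitz in its interior.
\item[{\rm(ii)}] An extremal solution at $\alpha_0\in[\lambda_1(p),\alpha_*]$ exists if and only if
$|b(\alpha)-b(\alpha_0)|/|\alpha-\alpha_0|$ stays between two positive constants as
$\alpha\to\alpha_0$ in $[\lambda_1(p),\alpha_*]$.
Otherwise, either $\alpha_0=\alpha_*$ and this quotient tends to $0$, or $\alpha_0=\lambda_1(p)$
and it tends to $+\infty$.
\end{itemize}
\end{theorem}

To describe the two degenerate cases in (ii), we introduce two constants $K_p$ and $K_q$.
Let $(r,s)=(p,q)$ or $(q,p)$. Write $\varphi=\varphi_r$ and
$\nu_*(s)=\|\nabla\varphi\|_s^s/\|\varphi\|_s^s$, and set
\begin{align*}
Q(z)&:=\intO\varphi^2\left(|\nabla\varphi|^{r-2}|\nabla z|^2
+(r-2)|\nabla\varphi|^{r-4}(\nabla\varphi\cdot\nabla z)^2\right)dx,\\
\ell(z)&:=\intO\left(|\nabla\varphi|^{s-2}\nabla\varphi\cdot\nabla(\varphi z)
-\nu_*(s)\varphi^sz\right)dx,\\
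\mathcal T&:=\{z\in L^1(\Omega)\cap W^{1,1}_{\rm loc}(\Omega):\
\varphi\nabla z\in L^2,\ Q(z)<\infty\},\\
K_r&:=\sup_{z\in\mathcal T}\,\big(2\ell(z)-Q(z)\big).
\end{align*}
Lemma \ref{lem:K} shows that $0<K_r<\infty$.

\begin{theorem}\label{thm:ends}
The following assertions hold:
\begin{itemize}
\item[{\rm(i)}] At the right end,
$$
\lim_{\alpha\uparrow\alpha_*}\frac{b(\alpha)-\lambda_1(q)}{(\alpha_*-\alpha)^2}
=\frac{\|\varphi_q\|_p^{2p}}{2(2p-q)K_q},\qquad
\lim_{\alpha\uparrow\alpha_*}\frac{b(\alpha)-\lambda_1(q)}{b_{\mathcal N}(\alpha)-\lambda_1(q)}
=\frac{p^2}{q(2p-q)}.
$$
\item[{\rm(ii)}] If there is no extremal solution at $\lambda_1(p)$, then $p\le2q$,
$b(\lambda_1(p))=\beta_*$, and
$$
\lim_{\alpha\downarrow\lambda_1(p)}\frac{(\beta_*-b(\alpha))^2}{\alpha-\lambda_1(p)}
=\frac{2(2q-p)K_p}{\|\varphi_p\|_q^{2q}}.
$$
\end{itemize}
\end{theorem}

The second limit in (i) measures how far the true threshold lies beyond the range of the
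Nehari method. It depends neither on $\Omega$ nor on $N$.

Theorems \ref{thm:slope} and \ref{thm:ends} suggest that $b$ might always be a convex
$C^1$-function on $(\lambda_1(p),\infty)$. Both properties fail in general.
We write $b_q$ and $\beta_*(q)$ when $q$ varies.

\begin{theorem}\label{thm:corner}
Let $N\ge2$ and $p>3N$. Then there exist a smooth bounded domain $\Omega\subset\R^N$ and
exponents $p/2<q_1<q_2<p$ with the following properties:
\begin{itemize}
\item[{\rm(i)}] $b_q(\lambda_1(p))=\beta_*(q)$ for all $q\in[q_1,p)$. An extremal solution at
$\lambda_1(p)$ exists for $q=q_1$ and does not exist for $q\in(q_1,p)$.
\item[{\rm(ii)}] For every $q\in(q_1,q_2)$ there is $\alpha_0\in(\lambda_1(p),\alpha_*)$ such that
$$
\limsup_{\alpha\uparrow\alpha_0}\frac{b_q(\alpha)-b_q(\alpha_0)}{\alpha-\alpha_0}
<\liminf_{\alpha\downarrow\alpha_0}\frac{b_q(\alpha)-b_q(\alpha_0)}{\alpha-\alpha_0},
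$$
and there are at least two extremal solutions at $\alpha_0$.
\end{itemize}
\end{theorem}

Thus $\mathcal C$ can have a corner. Part (i) answers the question from \cite{BT22} mentioned
above: if $b(\lambda_1(p))=\beta_*$, then both existence and non-existence can occur at the left end.

\begin{theorem}\label{thm:convex}
Let $1<q<p$. If $N=1$, then $b$ is strictly convex on $[\lambda_1(p),\alpha_*]$.
If $N\ge2$, then there is a smooth bounded domain in $\R^N$ for which $b$ is not convex.
\end{theorem}

We do not know whether $b$ is convex for balls with $N\ge 2$, or whether it always has one-sided
derivatives. We do not claim that the restriction $p>3N$ in Theorem \ref{thm:corner} is optimal.

The plan of the article is the following. Section 3 contains the constructions of
super-solutions, and Section 4 the proof of Theorem \ref{thm:slope}.
In Section 5 we expand very small and very large solutions to second order.
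Theorems \ref{thm:ends} and \ref{thm:corner} are proved in Section 6, and Theorem \ref{thm:convex}
in Section 7. Appendices A and B supply the domains used in the counterexamples.

\section{Super-solutions}

Write $f_{\alpha,\beta}(t):=\alpha t^{p-1}+\beta t^{q-1}$ and $d(x):={\rm dist}(x,\partial\Omega)$.
By a \emph{positive super-solution} of $(GEV;\alpha,\beta)$ we mean $w\in C^1(\overline\Omega)$ such that
$\inf_\Omega w/d>0$ and $-\Delta_pw-\Delta_qw\ge f_{\alpha,\beta}(w)$ weakly.
If such a $w$ exists and $\beta>\lambda_1(q)$, then there is a positive solution
\cite[Section 5]{BT15}. Indeed, the energy truncated at $0$ and $w$ is coercive and is negative at
$t\varphi_q$ for small $t>0$, and its minimizer lies between $0$ and $w$.
Since $b\ge\lambda_1(q)$, we obtain
\begin{equation}\label{eq:super}
\beta\le b(\alpha)\quad\text{if $\alpha\ge\lambda_1(p)$ and $(GEV;\alpha,\beta)$ has a positive
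super-solution.}
\end{equation}
In particular, $b$ is non-increasing on $[\lambda_1(p),\infty)$.

We need estimates which are uniform in the size of the solution and in $q$.
Fix $p$, $\Omega$, a compact interval $J\subset(1,p)$ and $\Lambda\ge1$.
Let $q\in J$ and $\alpha,\beta\in[0,\Lambda]$.
If $u$ is a positive solution of $(GEV;\alpha,\beta)$ and $m=\|u\|_\infty$, then $U=u/m$ satisfies
\begin{equation}\label{eq:U}
\mathcal AU:=-\theta\Delta_pU-(1-\theta)\Delta_qU
=\theta\alpha U^{p-1}+(1-\theta)\beta U^{q-1}=:g(U)
\end{equation}
with $\theta=m^{p-q}/(1+m^{p-q})$. Let $\mathcal U$ be the set of all non-negative $U\in\W$ with
$\|U\|_\infty=1$ which solve \eqref{eq:U} for some
$(\theta,q,\alpha,\beta)\in[0,1]\times J\times[0,\Lambda]^2$.

\begin{lemma}\label{lem:compact}
\begin{itemize}
\item[{\rm(i)}] There exist $\gamma,\delta_0\in(0,1)$ and $c_1,C_1>0$ such that every
$U\in\mathcal U$ satisfies $\|U\|_{C^{1,\gamma}(\overline\Omega)}\le C_1$, $U\ge c_1d$, and
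$$
|\nabla U|\ge c_1,\qquad|\nabla^2U|\le C_1U^{\gamma-1}\qquad\text{in }\{0<U\le\delta_0\}.
$$
\item[{\rm(ii)}] Let $u_n$ be positive solutions corresponding to
$(q_n,\alpha_n,\beta_n)\to(q,\alpha,\beta)$ in $J\times[0,\Lambda]^2$, and let
$\|u_n\|_\infty\to m\in[0,\infty]$.
If $m=0$, then $\beta=\lambda_1(q)$ and $u_n/\|u_n\|_q\to\varphi_q$ in $C^1(\overline\Omega)$.
If $m=\infty$, then $\alpha=\lambda_1(p)$ and $u_n/\|u_n\|_p\to\varphi_p$ in $C^1(\overline\Omega)$.
Otherwise, a subsequence of $u_n$ converges in $C^1(\overline\Omega)$ to a positive solution of
$(GEV;\alpha,\beta)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $a(t)=\theta t^{p-1}+(1-\theta)t^{q-1}$ satisfies $a(1)=1$ and
$q-1\le ta'(t)/a(t)\le p-1$, and $0\le g(U)\le\Lambda$.
By Lieberman's estimates \cite[Theorem 1.7 and p.~320]{L} (see also \cite{An}), $\mathcal U$ is
bounded in some $C^{1,\gamma}(\overline\Omega)$. It is closed under $C^1$-convergence, hence compact
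in $C^1(\overline\Omega)$. The strong maximum principle and the boundary point lemma
\cite[Theorems 5.4.1 and 5.5.1]{PS} give $\mathcal U\subset\Pos$.
By compactness, $U\ge c_1d$ in $\Omega$ and $|\nabla U|\ge c_1$ in a fixed neighbourhood of
$\partial\Omega$.

In this neighbourhood, \eqref{eq:U} is a uniformly elliptic equation in non-divergence form whose
coefficients are bounded in $C^\gamma$. Let $x$ be close to $\partial\Omega$.
In $B_{d(x)/2}(x)$, the $C^\gamma$-seminorm of $g(U)$ is at most $Cd(x)^{-\gamma}$, and $U$ differs
from its first-order Taylor polynomial at $x$ by at most $Cd(x)^{1+\gamma}$.
The interior Schauder estimate, applied to this difference, gives
$|\nabla^2U(x)|\le Cd(x)^{\gamma-1}$. This proves (i).

For (ii), pass to the limit in \eqref{eq:U}. If $\theta\to0$ or $\theta\to1$, then every limit of
$u_n/\|u_n\|_\infty$ is a positive eigenfunction of $-\Delta_q$ or $-\Delta_p$, respectively,
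and hence a first eigenfunction.
\end{proof}

Near $\partial\Omega$ the term $u^{q-1}$ dominates $u^{p-1}$. Hence a solution is not a
super-solution once $\beta$ is increased, however much $\alpha$ is decreased.
We repair this by bending the solution near the boundary.

\begin{lemma}\label{lem:bend}
There exists $c=c(p,\Omega,J,\Lambda)>0$ such that, for $q\in J$, $\alpha,\beta\in[0,\Lambda]$ and
any positive solution $u$ of $(GEV;\alpha,\beta)$, the following assertions hold:
\begin{itemize}
\item[{\rm(i)}] For $0<h\le\Lambda$, both $(GEV;\alpha+h,\beta-\|u\|_\infty^{p-q}h)$ and
$(GEV;\alpha-h,\beta+c\|u\|_\infty^{p-q}h)$ have positive super-solutions.
\item[{\rm(ii)}] For every $\beta'<\beta$ there exist $v\in\Pos$ and $\sigma>0$ such that
$-\Delta_pv-\Delta_qv\ge f_{\alpha,\beta'}(v)+\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
For the first problem in (i), take $u$ itself. Now let $m$, $U$, $\theta$ be as in \eqref{eq:U}.
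For $\kappa=\gamma/2$, $0<\delta\le\delta_0$ and $0<\eps\le1$, put
$$
\eta(t):=\int_0^t(\delta^\kappa-y^\kappa)_+\,dy,\qquad V:=U+\eps\eta(U)\in\Pos.
$$
Since $U\le V\le(1+\eps)U$, we have $g(V)\le g(U)+C_0\eps$ with $C_0=C_0(p,\Lambda)$.
In $\{U<\delta\}$, Lemma \ref{lem:compact} gives, for $r=p,q$,
\begin{align*}
-\Delta_rV&=-(1+\eps\eta'(U))^{r-1}\Delta_rU
+\eps\kappa(r-1)(1+\eps\eta'(U))^{r-2}U^{\kappa-1}|\nabla U|^r\\
&\ge-\Delta_rU+\eps\left(c_2U^{\kappa-1}-C_2U^{\gamma-1}\right),
\end{align*}
where $c_2,C_2>0$ depend only on $p,\Omega,J,\Lambda$. Fix $\delta$ so small that
$c_2t^{\kappa-1}-C_2t^{\gamma-1}\ge C_0+1$ for $0<t<\delta$.
In $\{U\ge\delta\}$ we have $\nabla V=\nabla U$. Since $V\in C^1$ and $\{U=\delta\}$ is a regular
level set, we obtain, in the weak sense in $\Omega$,
\begin{equation}\label{eq:V}
\mathcal AV\ge g(V)+\eps\,\mathbf 1_{\{U<\delta\}}-C_0\eps\,\mathbf 1_{\{U\ge\delta\}}.
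\end{equation}

We have $(1-\theta)m^{p-q}=\theta$. Hence $mV$ is a super-solution of the second problem in (i)
provided
$$
\mathcal AV\ge g(V)-\theta hV^{p-1}+c\,\theta hV^{q-1}.
$$
Take $c=2^{-p}\min\{\Lambda^{-1},\delta^{p-1}/(C_0+1)\}$ and $\eps=2^pc\,\theta h\le1$.
Then $c\,\theta hV^{q-1}\le\eps$ in $\Omega$, and $\theta hV^{p-1}\ge(C_0+1)\eps$ in $\{U\ge\delta\}$.
Thus the required inequality follows from \eqref{eq:V}.

For (ii), take $v=mV$ with $\eps$ so small that
$(C_0+1)\eps\le(1-\theta)(\beta-\beta')\delta^{q-1}$.
\end{proof}

The next lemma shows that super-solutions persist under perturbations of $q$ and of the domain.

\begin{lemma}\label{lem:stable}
Let $G$ be a finite union of bounded $C^2$-domains $G_i$ with disjoint closures, and let
$\alpha,\beta\ge0$. Assume that for each $i$ there is $\beta_i>\beta$ such that
$(GEV;\alpha,\beta_i)$ has a positive solution in $G_i$.
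Let $q_n\to q$, and let $\Omega_n\supset G$ be uniformly bounded $C^2$-domains with
$|\Omega_n\setminus G|\to0$. Then, for large $n$, the problem $(GEV;\alpha,\beta)$ in $\Omega_n$ with
exponents $(p,q_n)$ has a positive super-solution.
\end{lemma}

\begin{proof}
Lemma \ref{lem:bend} (ii), applied in each $G_i$, gives $v$ and $\sigma>0$ with
$-\Delta_pv-\Delta_qv\ge F:=f_{\alpha,\beta}(v)+\sigma$ in $G$. Extend $v$ by zero, so that $v$ and
$F$ are bounded and uniformly continuous on $\R^N$. Let $w_n\in\W(\Omega_n)$ solve
$-\Delta_pw_n-\Delta_{q_n}w_n=F$, and extend it by zero. By regularity and the boundary point lemma,
$w_n$ lies in the interior of the positive cone of $C^1_0(\overline{\Omega_n})$.

The sequence $w_n$ is bounded in $W^{1,p}(\R^N)$. Any weak limit $w$ vanishes a.e.\ outside $G$,
so $w\in\W(G)$. Since $w_n$ minimizes the corresponding convex energy over
$\W(\Omega_n)\supset\W(G)$, lower semicontinuity shows that $w$ minimizes the limit energy over
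$\W(G)$. Thus $-\Delta_pw-\Delta_qw=F$ in $G$, and $w\le v$ by weak comparison.
Consequently, $(w_n-v)_+\to0$ in $L^p(\R^N)$.

This convergence is uniform. Indeed, for $k\ge0$ and any cut-off function $\zeta$ on $\R^N$, the
function $\zeta^p(w_n-k)_+$ is an admissible test function. Hence the local maximum estimate for
sub-solutions (see \cite{Tr} or \cite[Chapter 7]{PS}) gives
$$
\sup_{B_\rho(x)}(w_n-k)_+\le C\rho^{-N/p}\|(w_n-k)_+\|_{L^p(B_{2\rho}(x))}+C\rho,
\qquad x\in\R^N,\ 0<\rho<1,
$$
with $C$ independent of $n,k,x,\rho$. Take $k=\sup_{B_{2\rho}(x)}v$, let $n\to\infty$, and then let
$\rho\to0$. We get $\|(w_n-v)_+\|_\infty\to0$.
Therefore $\alpha w_n^{p-1}+\beta w_n^{q_n-1}\le F$ for large $n$, and $w_n$ is the required
super-solution.
\end{proof}

\section{Proof of Theorem \ref{thm:slope}}

Take $\Lambda=\max\{1,\alpha_*,b(\lambda_1(p))\}$. Both inequalities in \eqref{eq:slope} follow from
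\eqref{eq:super} and Lemma \ref{lem:bend} (i) with $h=\alpha_2-\alpha_1$.

\smallskip\noindent\textbf{Part (i).}
Extremal solutions exist at all interior points by Theorem \ref{thm:known}. So the first inequality
in \eqref{eq:slope} gives the strict monotonicity.
It remains to check continuity at $\lambda_1(p)$ and the bi-Lipschitz property.
Let $\lambda_1(q)<\beta<b(\lambda_1(p))$, and let $u$ be a positive solution of
$(GEV;\lambda_1(p),\beta)$. By Lemma \ref{lem:bend} (i),
$b(\lambda_1(p)+h)\ge\beta-\|u\|_\infty^{p-q}h$. Letting $h\to0$ and then
$\beta\to b(\lambda_1(p))$, we obtain continuity at $\lambda_1(p)$.

By Lemma \ref{lem:compact} (ii), the $L^\infty$-norms of extremal solutions are bounded away from zero
for $\alpha$ in compact subsets of $[\lambda_1(p),\alpha_*)$. They are bounded from above for
$\alpha$ in compact subsets of $(\lambda_1(p),\alpha_*]$.
Thus \eqref{eq:slope} yields the local bi-Lipschitz property.

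\smallskip\noindent\textbf{Part (ii).}
Interior points are covered by Part (i). There is no extremal solution at $\alpha_*$.
By Lemma \ref{lem:compact} (ii), extremal solutions therefore tend to $0$ uniformly as
$\alpha\uparrow\alpha_*$, and the quotient tends to $0$ by the second inequality in \eqref{eq:slope}.

Let $\alpha_0=\lambda_1(p)$. If an extremal solution at $\alpha_0$ exists, then \eqref{eq:slope} bounds
the quotient from above and away from zero. If none exists, then the continuity of $b$ and
Lemma \ref{lem:compact} (ii) force the $L^\infty$-norms of extremal solutions to tend to $+\infty$ as
$\alpha\downarrow\lambda_1(p)$. The quotient then tends to $+\infty$ by the first inequality in
\eqref{eq:slope}. \qed

\section{Expansion of small and large solutions}

Let $(r,s)=(p,q)$ or $(q,p)$, $\varphi=\varphi_r$ and $\lambda=\lambda_1(r)$.
For a positive solution $u$ of $(GEV;\alpha,\beta)$, put $v=u/\|u\|_r$ and $\tau=\|u\|_r^{s-r}$. Then
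\begin{equation}\label{eq:v}
-\Delta_rv-(\lambda+\mu)v^{r-1}+\tau\left(-\Delta_sv-\nu v^{s-1}\right)=0,\qquad\|v\|_r=1,
\end{equation}
where $(\lambda+\mu,\nu)=(\alpha,\beta)$ if $r=p$, and $(\lambda+\mu,\nu)=(\beta,\alpha)$ if $r=q$.
Conversely, each positive solution of \eqref{eq:v} with $\tau>0$ gives one of $(GEV;\alpha,\beta)$.
The limit $\tau\to0$ describes large solutions if $r=p$ and small solutions if $r=q$.

The idea of linearizing $\Delta_r$ at $\varphi$ in a weighted space goes back to Tak\'a\v c \cite{Ta}.
We combine it with the substitution behind the Picone identity \cite{AH}. In this form, only
$L^1$-bounds are needed for the lower-order terms, and no restriction on $p$, $q$ or $\Omega$ arises.

Write $\xi:=\nabla\varphi$, $Dz:=\varphi\nabla z$ and $A_r(y):=|y|^{r-2}y$. Let $M:=A_r'(\xi)$ be the
Jacobian matrix of $A_r$ at $\xi$. Then
$$
Q(z)=\intO MDz\cdot Dz\,dx,\qquad
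\ell(z)=\intO\left(A_s(\xi)\cdot Dz+(|\xi|^s-\nu_*(s)\varphi^s)z\right)dx.
$$
Let $X$ be the Banach space of $z\in W^{1,1}_{\rm loc}(\Omega)$ with
$\|z\|_X:=\|z\|_1+\|Dz\|_1<\infty$. Since $\varphi$ is comparable to $d$, cutting off near
$\partial\Omega$ and mollifying shows that $C_c^\infty(\Omega)$ is dense in $X$.

We use two known facts. The first is the improved Poincar\'e inequality \cite{BoS,DD}
\begin{equation}\label{eq:poincare}
\|z-\bar z\|_1\le C\|Dz\|_1,\qquad z\in X,
\end{equation}
where $\bar z$ is the mean value of $z$. The second is due to Damascelli and Sciunzi \cite{DS}:
$\xi\ne0$ a.e., and $|\xi|^{-t}$ is locally integrable for $t<r-1$.
(For $N=1$ this follows by integrating the equation.) As $\xi\neq0$ on $\partial\Omega$, we have
\begin{equation}\label{eq:DS}
|\xi|^{2-r}\in L^1(\Omega).
\end{equation}
By \eqref{eq:poincare}, $D(X)$ is closed in $L^1$. Since $\ell(1)=0$, we also get
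\begin{equation}\label{eq:ell}
|\ell(z)|\le C\|Dz\|_1\le C'Q(z)^{1/2},\qquad z\in X.
\end{equation}

\begin{lemma}\label{lem:K}
$0<K_r<\infty$.
\end{lemma}

\begin{proof}
Finiteness follows from \eqref{eq:ell}. If $K_r=0$, then $\ell=0$ on $\mathcal T$.
For $0<t<\max\varphi$ we have $(1-t/\varphi)_+\in\mathcal T$, and hence
$$
\int_{\{\varphi>t\}}|\xi|^s\,dx=\nu_*(s)\intO\varphi^{s-1}(\varphi-t)_+\,dx,\qquad
\int_{\{\varphi>t\}}|\xi|^r\,dx=\lambda\intO\varphi^{r-1}(\varphi-t)_+\,dx.
$$
The second identity is the equation for $\varphi$. Thus
$\int_{\{\varphi>t\}}|\xi|^p\,dx\big/\int_{\{\varphi>t\}}|\xi|^q\,dx$ has a positive limit as
$t\uparrow\max\varphi$. But this quotient is at most $\sup_{\{\varphi>t\}}|\xi|^{p-q}$, which tends
to $0$.
\end{proof}

In the next statement the exponent $s$ is allowed to vary. This is needed for Theorem \ref{thm:corner}.

\begin{proposition}\label{prop:expansion}
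Let $v_n$ be positive solutions of \eqref{eq:v} with parameters $\tau_n,\mu_n,\nu_n,s_n$.
Assume that $0<\tau_n\to0$, $s_n\to s$, $\nu_n\to\nu_*(s)$, and $v_n\to\varphi$ in
$C^1(\overline\Omega)$. Then
\begin{gather}
\|\nabla v_n\|_r^r-\lambda=\left(\tfrac r2K_r+o(1)\right)\tau_n^2,\label{eq:exp1}\\
\|\nabla v_n\|_{s_n}^{s_n}-\nu_*(s_n)\|v_n\|_{s_n}^{s_n}=-\left(sK_r+o(1)\right)\tau_n,\label{eq:exp2}\\
\mu_n=(\nu_*(s_n)-\nu_n)\|v_n\|_{s_n}^{s_n}\,\tau_n
-\left(\tfrac{2s-r}2K_r+o(1)\right)\tau_n^2.\label{eq:exp3}
\end{gather}
\end{proposition}

\begin{proof}
Testing \eqref{eq:v} with $v_n$ shows that \eqref{eq:exp1} and \eqref{eq:exp2} imply \eqref{eq:exp3}.
It suffices to prove these two formulas along a subsequence of any given subsequence.

\smallskip\noindent\textbf{Step 1: an identity.}
Put
$$
\omega_n:=\frac{v_n}{\varphi},\qquad z_n:=\frac{\ln\omega_n}{\tau_n},\qquad
\xi_n:=\frac{\nabla v_n}{\omega_n}=\xi+\tau_nDz_n.
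$$
Then $\omega_n\to1$, $\tau_nz_n\to0$ and $\xi_n\to\xi$ uniformly. On $\{\xi\ne0\}$ define the
symmetric matrices
$$
M_n:=\int_0^1A_r'(\xi+t(\xi_n-\xi))\,dt,\qquad
\widetilde M_n:=2\int_0^1(1-t)A_r'(\xi+t(\xi_n-\xi))\,dt.
$$
Both converge to $M$ a.e., and $0\le\widetilde M_n\le2M_n$. The eigenvalues of $M_n$ are comparable
to $(|\xi|+|\xi_n|)^{r-2}$, with constants depending only on $r$. In particular,
\begin{equation}\label{eq:Mn}
|M_n|\le C(1+|\xi|^{r-2}),\qquad|M_n^{-1}|\le C(1+|\xi|^{2-r}).
\end{equation}
Set $y_n:=M_n^{1/2}Dz_n\in L^2$. We have $A_r(\xi_n)-A_r(\xi)=\tau_nM_nDz_n$ and, by Taylor's formula,
$$
0\le R_n:=|\xi_n|^r-|\xi|^r-rA_r(\xi)\cdot(\xi_n-\xi)
=\tfrac r2\tau_n^2\widetilde M_nDz_n\cdot Dz_n\le r\tau_n^2|y_n|^2.
$$

Let $\chi\in C_c^\infty(\Omega)$. Testing the equation for $\varphi$ with $\omega_n^r\varphi\chi$ gives
$$
\lambda\intO v_n^r\chi\,dx
=\intO\omega_n^r\left(A_r(\xi)\cdot D\chi+\big(|\xi|^r+rA_r(\xi)\cdot(\xi_n-\xi)\big)\chi\right)dx.
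$$
Insert this into \eqref{eq:v} tested with $v_n\chi$, and divide by $\tau_n$. We obtain
\begin{equation}\label{eq:identity}
\intO\omega_n^r\left(y_n\cdot M_n^{1/2}D\chi+\frac{R_n}{\tau_n}\chi\right)dx+\ell_n(\chi)
=\frac{\mu_n}{\tau_n}\intO v_n^r\chi\,dx,
\end{equation}
where
$$
\ell_n(\chi):=\intO\omega_n^{s_n}\left(A_{s_n}(\xi_n)\cdot D\chi
+(|\xi_n|^{s_n}-\nu_n\varphi^{s_n})\chi\right)dx.
$$
For fixed $n$, the coefficients of $\chi$ and $D\chi$ in both identities are bounded. So both
extend to all $\chi\in X$. The first one with $\chi=1$ reads
\begin{equation}\label{eq:picone}
\|\nabla v_n\|_r^r-\lambda=\intO\omega_n^rR_n\,dx.
\end{equation}
Note also that $\ell_n\to\ell$ in the norm of $X^*$, since the coefficients converge uniformly.

\smallskip\noindent\textbf{Step 2: an energy bound.}
The normalization $\|v_n\|_r=\|\varphi\|_r$ means that $\intO k_nz_n\,dx=0$, where
$k_n=\varphi^r\int_0^1\omega_n^{rt}\,dt\to\varphi^r$ uniformly.
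By \eqref{eq:poincare}, \eqref{eq:DS} and \eqref{eq:Mn},
$$
\|z_n\|_X\le C\|Dz_n\|_1\le C'\|y_n\|_2.
$$
Taking $\chi=1$ in \eqref{eq:identity} gives $\mu_n/\tau_n=O(\tau_n\|y_n\|_2^2)+o(1)$.
Now take $\chi=z_n$ and use $\|\tau_nz_n\|_\infty\to0$. We get
\begin{equation}\label{eq:energy}
(1+o(1))\|y_n\|_2^2=-\ell(z_n)+o(1)\|y_n\|_2.
\end{equation}
Hence $y_n$ is bounded in $L^2$, $z_n$ is bounded in $X$, and $\mu_n/\tau_n\to0$.

\smallskip\noindent\textbf{Step 3: the weak limit.}
Along a subsequence, $y_n\rightharpoonup y$ in $L^2$. By \eqref{eq:DS}, \eqref{eq:Mn} and dominated
convergence, $M_n^{-1/2}\to M^{-1/2}$ in $L^2$. Thus $Dz_n\rightharpoonup M^{-1/2}y$ in $L^1$.
Since $D(X)$ is closed, $M^{-1/2}y=Dz$ for some $z\in X$. By \eqref{eq:ell}, $\ell(z_n)\to\ell(z)$.

For $\chi\in\mathcal T$ we have $M_n^{1/2}D\chi\to M^{1/2}D\chi$ in $L^2$, again by \eqref{eq:Mn}.
Passing to the limit in \eqref{eq:identity} for bounded $\chi\in\mathcal T$, and then using
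truncations, we obtain
\begin{equation}\label{eq:limit}
\intO y\cdot M^{1/2}D\chi\,dx=-\ell(\chi)\qquad\text{for all }\chi\in\mathcal T.
\end{equation}

We claim that $y$ belongs to the closure $\mathcal H$ of $\{M^{1/2}D\chi:\chi\in\mathcal T\}$ in $L^2$.
If $r\le2$, then $M^{-1}$ is bounded, so $z\in\mathcal T$.
If $r>2$, then $z_n\in\mathcal T$, and the matrices $M^{1/2}M_n^{-1/2}$ are uniformly bounded and
converge to the identity a.e. Hence $M^{1/2}Dz_n\rightharpoonup y$ in $L^2$. This proves the claim.

From the claim and \eqref{eq:limit},
$$
K_r=\sup_{h\in\mathcal H}\left(-2\intO y\cdot h\,dx-\|h\|_2^2\right)=\|y\|_2^2.
$$
Choosing $\chi_j\in\mathcal T$ with $Q(\chi_j-z)\to0$ in \eqref{eq:limit} and using \eqref{eq:ell},
we also get $\ell(z)=-K_r$. Now \eqref{eq:energy} yields $\|y_n\|_2^2\to K_r=\|y\|_2^2$.
Therefore $y_n\to y$ strongly in $L^2$.

\smallskip\noindent\textbf{Step 4: conclusion.}
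The matrices $M_n^{-1/2}\widetilde M_nM_n^{-1/2}$ are uniformly bounded and converge to the identity
a.e. Hence $\tau_n^{-2}\intO\omega_n^rR_n\,dx\to\frac r2\|y\|_2^2$, and \eqref{eq:picone} gives
\eqref{eq:exp1}. The left-hand side of \eqref{eq:exp2} equals
$$
\intO\omega_n^{s_n}\left(|\xi_n|^{s_n}-|\xi|^{s_n}\right)dx
+\intO(\omega_n^{s_n}-1)\left(|\xi|^{s_n}-\nu_*(s_n)\varphi^{s_n}\right)dx.
$$
By the mean value theorem and the uniform convergences from Step 1, this is
$s\tau_n\big(\ell(z_n)+o(1)\|z_n\|_X\big)$. This proves \eqref{eq:exp2}.
\end{proof}

Finally, we show that $\tau$ and $\nu$ can be prescribed.

\begin{lemma}\label{lem:branch}
Let $0<\tau_n\to0$ and $\nu_n\to\nu_*(s)$. Then, for large $n$, there exist $\mu_n\to0$ and
corresponding positive solutions $v_n$ of \eqref{eq:v} such that $v_n\to\varphi$ in
$C^1(\overline\Omega)$.
\end{lemma}

\begin{proof}
Minimize $\frac1r\|\nabla v\|_r^r+\frac{\tau_n}s\left(\|\nabla v\|_s^s-\nu_n\|v\|_s^s\right)$ over the
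weakly closed set
$$
\{v\in\W:\ \|v\|_r=1,\ \|v\|_s\le2\|\varphi\|_s\}.
$$
The functional is even and coercive on this set, so a minimizer $v_n\ge0$ exists.
Comparing with $\varphi$ and using $\|\nabla v_n\|_r^r\ge\lambda$, we find $\|\nabla v_n\|_s\le C$ and
$\|\nabla v_n\|_r^r\le\lambda+C\tau_n$. Thus $v_n\to\varphi$ weakly in $\W$ and strongly in $L^p$.
For large $n$ the inequality constraint is therefore inactive, and $v_n$ solves \eqref{eq:v} with a
Lagrange multiplier $\lambda+\mu_n$. Testing with $v_n$ gives $\mu_n=O(\tau_n)$.
Lemma \ref{lem:compact}, applied to $u_n=\tau_n^{1/(s-r)}v_n$, yields the convergence in
$C^1(\overline\Omega)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:ends} and \ref{thm:corner}}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
\textbf{Part (i).} Take $(r,s)=(q,p)$, so that $\nu_*(s)=\alpha_*$. Let $\alpha_n\uparrow\alpha_*$, and put
$\delta_n=(\alpha_*-\alpha_n)\|\varphi_q\|_p^p$ and $k=(2p-q)K_q>0$.
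The problem $(GEV;\alpha_*,\lambda_1(q))$ has no positive solution. So, by Lemma \ref{lem:compact},
any positive solutions of $(GEV;\alpha_n,\beta_n)$ with $\beta_n\to\lambda_1(q)$ tend to zero, and
Proposition \ref{prop:expansion} applies to them. For extremal solutions, \eqref{eq:exp3} gives
$$
b(\alpha_n)-\lambda_1(q)=(1+o(1))\delta_n\tau_n-\left(\tfrac k2+o(1)\right)\tau_n^2
\le(1+o(1))\frac{\delta_n^2}{2k}.
$$
Conversely, apply Lemma \ref{lem:branch} with $\nu_n=\alpha_n$ and $\tau_n=\delta_n/k$.
By \eqref{eq:exp3}, $b(\alpha_n)-\lambda_1(q)\ge\mu_n=(1+o(1))\delta_n^2/(2k)$.
This proves the first limit.

For the solutions from Theorem \ref{thm:nehari}, formulas \eqref{eq:exp1} and \eqref{eq:exp2} become
$$
b_{\mathcal N}(\alpha_n)-\lambda_1(q)=\left(\tfrac q2K_q+o(1)\right)\tau_n^2,\qquad
\delta_n=(pK_q+o(1))\tau_n.
$$
Hence $b_{\mathcal N}(\alpha_n)-\lambda_1(q)=(1+o(1))\,q\delta_n^2/(2p^2K_q)$, and the second limit
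follows.

\smallskip\noindent\textbf{Part (ii).} Take $(r,s)=(p,q)$, so that $\nu_*(s)=\beta_*$, and put
$k=(2q-p)K_p$. By Theorem \ref{thm:known} (i), (iv), we have $b(\lambda_1(p))=\beta_*$.
Suppose that $k<0$. Then Lemma \ref{lem:branch} with $\nu_n=\beta_*$, together with \eqref{eq:exp3},
gives $\mu_n>0$ with $b(\lambda_1(p)+\mu_n)\ge\beta_*$. This contradicts the strict monotonicity of
$b$. Hence $p\le2q$.

Let $h_n\downarrow0$ and $\delta_n=(\beta_*-b(\lambda_1(p)+h_n))\|\varphi_p\|_q^q>0$.
We must show that $\delta_n^2/h_n\to2k$. As shown in Section 4, the norms of extremal solutions at
$\lambda_1(p)+h_n$ tend to infinity, so Proposition \ref{prop:expansion} applies to them.
If $k>0$, then \eqref{eq:exp3} yields $h_n\le(1+o(1))\delta_n^2/(2k)$.
Thus $\liminf\delta_n^2/h_n\ge2k$, which is trivial for $k=0$.

Now let $L>2k$. Apply Lemma \ref{lem:branch} with $\tau_n=2\sqrt{h_n/L}$ and $\nu_n$ defined by
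$(\beta_*-\nu_n)\|\varphi_p\|_q^q=\sqrt{Lh_n}$. By \eqref{eq:exp3},
$$
\mu_n=\left(2-\frac{2k}L+o(1)\right)h_n>h_n\qquad\text{for large }n.
$$
Hence $b(\lambda_1(p)+h_n)\ge b(\lambda_1(p)+\mu_n)\ge\nu_n$, that is, $\delta_n^2\le Lh_n$.
Letting $L\downarrow2k$ completes the proof.
\end{proof}

The corner in Theorem \ref{thm:corner} appears where the extremal solution jumps from very large to
bounded size.

\begin{proof}[Proof of Theorem \ref{thm:corner}]
Let $\Omega$ and $q_0\in(p/2,p)$ be given by Proposition \ref{prop:dumbbell}. We keep $p$ and $\Omega$
fixed, write $\lambda=\lambda_1(p)$, and set
$$
\mathcal J:=\{q\in[q_0,p):\ (GEV;\lambda,\beta_*(q))\text{ has a positive solution}\},\qquad
q_1:=\sup\mathcal J.
$$
We have $q_0\in\mathcal J$ by Theorem \ref{thm:known} (iv).

\smallskip\noindent\textbf{Step 1: $q_1<p$.}
Theorem \ref{thm:picone} applies for all $q$ close to $p$. Suppose that such a $q$ belongs to
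$\mathcal J$, with a solution $u$. Test the equation for $u$ with $\varphi_p^qu^{1-q}$, and the
equation for $\varphi_p$ with $\varphi_p^{q-p+1}u^{p-q}$. Theorem \ref{thm:picone} gives
$$
\intO|\nabla\varphi_p|^q\,dx=\beta_*(q)\intO\varphi_p^q\,dx
\le\intO|\nabla u|^{q-2}\nabla u\cdot\nabla(\varphi_p^qu^{1-q})\,dx.
$$
So equality holds in the classical Picone inequality \cite{AH}, and $u$ is a multiple of $\varphi_p$.
Then $\varphi_p$ is an eigenfunction of $-\Delta_q$, contrary to Theorem \ref{thm:known} (i).
(This is the argument of \cite[Theorem 3.2]{BT20}.)

\smallskip\noindent\textbf{Step 2: large solutions.}
For small $\eps>0$ let
$$
\mathcal R_\eps:=\{(q,\alpha,\beta):\ |q-q_1|\le\eps,\ 0\le\alpha-\lambda\le\eps,\
|\beta-\beta_*(q)|\le\eps\}.
$$
There exist $\eps_0,c_0,m_0>0$ such that every positive solution $u$ with parameters in
$\mathcal R_{\eps_0}$ satisfies
\begin{equation}\label{eq:large}
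\|u\|_\infty\ge m_0\quad\Longrightarrow\quad\beta_*(q)-\beta>c_0\sqrt{\alpha-\lambda}.
\end{equation}
Otherwise there are solutions $u_n$ with $\|u_n\|_\infty\to\infty$,
$(q_n,\alpha_n,\beta_n)\to(q_1,\lambda,\beta_*(q_1))$, $\mu_n:=\alpha_n-\lambda\ge0$ and
$\beta_*(q_n)-\beta_n\le\sqrt{\mu_n}/n$. Put $k=(2q_1-p)K_p>0$, where $K_p$ corresponds to $q=q_1$.
Lemma \ref{lem:compact} and \eqref{eq:exp3} give, for large $n$,
$$
(\beta_*(q_n)-\beta_n)\|v_n\|_{q_n}^{q_n}\ge\frac{\mu_n}{\tau_n}+\frac k4\tau_n.
$$
The right-hand side is positive and at least $\sqrt{k\mu_n}$, a contradiction.

\smallskip\noindent\textbf{Step 3: proof of (i).}
By \eqref{eq:large}, positive solutions of $(GEV;\lambda,\beta_*(q))$ with $q$ near $q_1$ satisfy
$\|u\|_\infty<m_0$. Since $\beta_*(q_1)>\lambda_1(q_1)$, Lemma \ref{lem:compact} (ii) shows that
$q_1\in\mathcal J$. For $q>q_1$ we have $q\notin\mathcal J$, and so $b_q(\lambda)=\beta_*(q)$ by
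Theorem \ref{thm:known} (iv). If $b_{q_1}(\lambda)>\beta_*(q_1)$, then Lemma \ref{lem:stable} with
$\Omega_n=G=\Omega$, \eqref{eq:super} and the continuity of $\beta_*(\cdot)$ would give
$b_q(\lambda)>\beta_*(q)$ for all $q$ near $q_1$. This is false for $q>q_1$, and (i) is proved.

\smallskip\noindent\textbf{Step 4: proof of (ii).}
Let $c$ be a constant from Lemma \ref{lem:bend} which serves all parameters in $\mathcal R_{\eps_0}$.
Fix $m_1>m_0$ such that $c\,m_1^{p-q}>m_0^{p-q}$ for $|q-q_1|\le\eps_0$.
There is $\eps_1\in(0,\eps_0]$ such that no positive solution with parameters in
$\mathcal R_{\eps_1}$ satisfies $m_0\le\|u\|_\infty\le m_1$. Indeed, a limit of such solutions as
$\eps_1\to0$ would violate \eqref{eq:large} at $(q_1,\lambda,\beta_*(q_1))$.

Put $L=m_0^{p-q_1}$. Fix $h\in(0,\eps_1)$ so small that
$$
3Lh\le\min\{\eps_1,c_0\sqrt h\},\qquad\beta_*(q_1)-2Lh>\lambda_1(q_1).
$$
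By Step 3 and Lemma \ref{lem:bend} (i), $b_{q_1}(\lambda+h)\ge\beta_*(q_1)-Lh$.
Also $\limsup_{q\to q_1}\lambda_1(q)\le\lambda_1(q_1)$, as is seen by testing with $\varphi_{q_1}$.
Hence, by Lemma \ref{lem:stable}, there is $q_2\in(q_1,q_1+\eps_1)$ such that
\begin{equation}\label{eq:lower}
b_q(\lambda+h)\ge\beta_*(q_1)-2Lh>\max\{\beta_*(q)-3Lh,\ \lambda_1(q)\}
\qquad\text{for }q\in(q_1,q_2).
\end{equation}

Fix such a $q$ and let $I=(\lambda,\lambda+h]$. By \eqref{eq:lower}, we have $\lambda+h<\alpha_*$, and
$(q,\alpha,b_q(\alpha))\in\mathcal R_{\eps_1}$ for $\alpha\in I$.
Let $I_0$ be the set of $\alpha\in I$ at which there is an extremal solution with
$\|u\|_\infty\le m_0$. Define $I_1$ in the same way by the condition $\|u\|_\infty\ge m_1$.
Then $I=I_0\cup I_1$. Both sets are closed in $I$, by Lemma \ref{lem:compact} (ii) and the continuity
of $b_q$. By \eqref{eq:large} and \eqref{eq:lower}, $\lambda+h\in I_0$.
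Since there is no extremal solution at $\lambda$, all $\alpha\in I$ close to $\lambda$ belong to $I_1$.

As $I$ is connected, there exists $\alpha_0\in I_0\cap I_1$. Apply Lemma \ref{lem:bend} (i) to the
larger and to the smaller extremal solution at $\alpha_0$. For small $t>0$ we obtain
$$
\frac{b_q(\alpha_0-t)-b_q(\alpha_0)}t\ge c\,m_1^{p-q}>m_0^{p-q}
\ge\frac{b_q(\alpha_0)-b_q(\alpha_0+t)}t,
$$
which proves (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:convex}}

\textbf{Case $N=1$.} Let $\Omega=(-L,L)$ and $\alpha,\beta>0$. As in \cite{KTT}, we use the time map.
With $\Phi(t)=\frac{p-1}pt^p+\frac{q-1}qt^q$, the first integral of the equation shows that a positive
solution with maximum $m$ exists if and only if
$$
T(m;\alpha,\beta):=\int_0^m
\frac{dt}{\Phi^{-1}\left(\frac\alpha p(m^p-t^p)+\frac\beta q(m^q-t^q)\right)}=L.
$$
The function $\Phi^{-1}$ is positive, strictly increasing and concave on $(0,\infty)$. So $1/\Phi^{-1}$
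is strictly convex. The ratio $(m^p-t^p)/(m^q-t^q)$ is not constant in $t$, and hence
$T(m;\cdot,\cdot)$ is strictly convex. Moreover, $T$ decreases continuously to $0$ as $\beta\to\infty$.
It follows that $T(m;\alpha,b(\alpha))\le L$ for all $m>0$ and $\alpha\ge\lambda_1(p)$, since otherwise
there would be a solution with $\beta>b(\alpha)$.

Let $\lambda_1(p)\le\alpha_1<\alpha_2\le\alpha_*$, and let $(\alpha,\beta)$ be an interior point of the
segment joining $(\alpha_1,b(\alpha_1))$ and $(\alpha_2,b(\alpha_2))$.
Let $m$ be the maximum of an extremal solution at $\alpha$. Then
$T(m;\alpha,\beta)<L=T(m;\alpha,b(\alpha))$, and so $b(\alpha)<\beta$.

\smallskip\noindent\textbf{Case $N\ge2$.} For a bounded $C^2$-domain $G$, consider the epigraph
$$
\mathcal E(G):=\{(\alpha,\beta):\ \alpha\ge\lambda_1(p;G),\ \beta\ge b(\alpha;G)\}.
$$
It is closed, and it is preserved when $\alpha$ or $\beta$ is increased. Hence, in the coordinates
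$x=\frac1p\ln\alpha$, $y=\frac1q\ln\beta$, it has the form $\{x+y\ge\Gamma_G(x-y)\}$ with a
$1$-Lipschitz function $\Gamma_G$ on $\R$. By Theorem \ref{thm:known}, for large $\sigma>0$,
$$
\Gamma_G(\sigma)=\sigma+\tfrac2q\ln\lambda_1(q;G),\qquad
\Gamma_G(-\sigma)=\sigma+\tfrac2p\ln\lambda_1(p;G).
$$
If $u$ solves $(GEV;\alpha,\beta)$ in $G$, then $tu(\cdot/t)$ solves
$(GEV;t^{-p}\alpha,t^{-q}\beta)$ in $tG$. Thus $\Gamma_{tG}=\Gamma_G-2\ln t$.

By Proposition \ref{prop:ratio}, there are a ball $G_1$ and an annulus $G_2$ for which the Lipschitz
function $\Gamma_{G_1}-\Gamma_{G_2}$ is not constant. So there is $\sigma_0$ at which both functions
are differentiable, with different derivatives. After dilating and translating $G_2$, we may assume
that $\Gamma_{G_1}(\sigma_0)=\Gamma_{G_2}(\sigma_0)$ and
$\overline{G_1}\cap\overline{G_2}=\emptyset$.
At the corresponding point of the $(\alpha,\beta)$ plane, the tangent cone of
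$\mathcal E:=\mathcal E(G_1)\cup\mathcal E(G_2)$ is a union of two half-planes with different boundary
lines. Therefore $\mathcal E$ is not convex. Choose $P_1,P_2\in\mathcal E$ and a point
$P=(\alpha,\beta)\notin\mathcal E$ on the segment between them.

Let $\Omega_n$ be smooth domains obtained by joining $G_1$ and $G_2$ with bounded channels whose
measure tends to $0$. A positive solution in $\Omega_n$ restricts to a positive super-solution in
$G_i$. By \eqref{eq:super}, $\mathcal E\subset\mathcal E(\Omega_n)$, so $P_1,P_2\in\mathcal E(\Omega_n)$.

On the other hand, $P\notin\mathcal E(G_i)$ means that $\alpha<\lambda_1(p;G_i)$ or
$\beta<b(\alpha;G_i)$. In both cases, $(GEV;\alpha,\beta_i)$ has a positive solution in $G_i$ for some
$\beta_i>\beta$. Fix $\beta'\in(\beta,\min\{\beta_1,\beta_2\})$. By Lemma \ref{lem:stable},
$(GEV;\alpha,\beta')$ has a positive super-solution in $\Omega_n$ for large $n$.
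By \eqref{eq:super}, $P\notin\mathcal E(\Omega_n)$. Hence $b(\cdot\,;\Omega_n)$ is not convex. \qed

\appendix
\section{An auxiliary dumbbell domain}

Here we construct the domain used in the proof of Theorem \ref{thm:corner}.
The use of dumbbells to produce additional positive solutions is classical, see \cite{Da}.
We balance two lobes so that $\beta_*$ is close to an average of its values for the lobes, while
solutions exist almost up to the larger of these values.

\begin{proposition}\label{prop:dumbbell}
Let $N\ge2$ and $p>3N$. Then there exist $q\in(p/2,p)$ and a smooth bounded domain in $\R^N$ for which
$b(\lambda_1(p))>\beta_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the lobes and the exponent.}
Let $S_t=\{t<|x-e_1|<1\}$ and $\lambda=\lambda_1(p;S_{1/2})$. Let $B=B_R(-Re_1)$, where $R$ is chosen
so that $\lambda_1(p;B)=\lambda$. These two domains touch at the origin.
For a radial eigenfunction $\phi=\phi(\varrho)$, the quantity $E=(p-1)|\phi'|^p+\lambda\phi^p$ satisfies
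$E'=-p(N-1)|\phi'|^p/\varrho$. Therefore
$$
(p-1)\|\nabla\phi\|_\infty^p\le\lambda\|\phi\|_\infty^p\quad\text{for }B,\qquad
(p-1)\|\nabla\phi\|_\infty^p>\lambda\|\phi\|_\infty^p\quad\text{for }S_{1/2}.
$$
For the annulus, this follows by comparing $E$ on the inner sphere and at a maximum point of $\phi$.

The function $q\mapsto\|\nabla\phi\|_q^q/\|\phi\|_q^q$ is real-analytic on $(1,\infty)$, and its $q$-th
root tends to $\|\nabla\phi\|_\infty/\|\phi\|_\infty$ as $q\to\infty$. Hence these functions for $B$ and
$S_{1/2}$ do not coincide on any interval. Since $p>3N$, we can fix $q>p/2$, close to $p/2$, such that
\begin{equation}\label{eq:exponent}
\frac Np+\frac N{p-q}<1
\end{equation}
and $\beta_*(B)\ne\beta_*(S_{1/2})$. Name the two domains $G_1,G_2$ so that
$\beta_*(G_1)<\beta_*(G_2)$. Let $\phi_1,\phi_2$ be their normalized first eigenfunctions of
$-\Delta_p$. All functions are extended by zero.

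\smallskip\noindent\textbf{Step 2: balancing.}
For small $\rho>0$ choose a smooth domain $O_\rho$ with
$$
B\cup B_1(e_1)\cup B_\rho(0)\subset O_\rho\subset B\cup B_1(e_1)\cup B_{2\rho}(0).
$$
For $t\in[1/4,3/4]$ put $\Omega_{\rho,t}=O_\rho\setminus\overline{B_t(e_1)}$.

Let $\rho\to0$ and $t\to t'$. Since $p>N$, a bounded sequence of functions from $\W(\Omega_{\rho,t})$
has a subsequence which converges uniformly and weakly in $W^{1,p}(\R^N)$. The limit is continuous and
vanishes outside $B\cup S_{t'}$, so it belongs to $\W(B)\oplus\W(S_{t'})$. It follows that
$\lambda_1(p;\Omega_{\rho,t})\to\min\{\lambda,\lambda_1(p;S_{t'})\}$. Moreover, along subsequences, the
normalized first eigenfunctions converge strongly in $W^{1,p}$ to combinations of the first
eigenfunctions of those lobes which realize this minimum.

The eigenvalue $\lambda_1(p;S_t)$ is strictly increasing in $t$. Hence, as $\rho\to0$, the integral over
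$B$ of the $p$-th power of the eigenfunction tends to $0$ for $t=1/4$ and to $1$ for $t=3/4$.
For fixed $\rho$ this integral is continuous in $t$, by the same compactness and the simplicity of the
first eigenvalue. So it equals $1/2$ for some $t=t_\rho$, and necessarily $t_\rho\to1/2$.

Let $\Omega_\rho=\Omega_{\rho,t_\rho}$, with the first eigenpair $(\lambda_\rho,\psi_\rho)$. Then
$\lambda_\rho\le\lambda$, $\lambda_\rho\to\lambda$, and $\psi_\rho\to2^{-1/p}(\phi_1+\phi_2)$ in
$W^{1,p}(\R^N)$. Thus $\beta_*(\Omega_\rho)$ converges to a number strictly between $\beta_*(G_1)$ and
$\beta_*(G_2)$. Fix $\beta$ with
$$
\lim_{\rho\to0}\beta_*(\Omega_\rho)<\beta<\beta_*(G_2).
$$
Let $G_\rho\in\{B,S_{t_\rho}\}$ be the lobe of $\Omega_\rho$ corresponding to $G_2$.
Below, constants do not depend on $\rho$.

\smallskip\noindent\textbf{Step 3: coercivity.}
We claim that, for small $\rho$ and $0\le u\in\W(\Omega_\rho)$,
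\begin{equation}\label{eq:gap}
\|\nabla u\|_p^p-\lambda_\rho\int_{\Omega_\rho\setminus G_\rho}u^p\,dx\ge c\rho^N\|\nabla u\|_p^p.
\end{equation}
Put $z=u/\psi_\rho$. Since $p\ge2$, we have $|y|^p-|y_0|^p-pA_p(y_0)\cdot(y-y_0)\ge c|y-y_0|^p$.
So the Picone identity gives
$$
H(u):=\|\nabla u\|_p^p-\lambda_\rho\|u\|_p^p\ge c\int_{\Omega_\rho}\psi_\rho^p|\nabla z|^p\,dx,
$$
first for compactly supported $u$, and then for all $u$ by Fatou's lemma.

Fix $a>0$ so small that the balls $B_a(\pm ae_1)$ lie in the respective lobes. On $B_{a/2}(\pm ae_1)$ we
have $\psi_\rho\ge c$. Comparison with radial $p$-harmonic functions in
$B_a(\pm ae_1)\setminus\overline{B_{a/2}(\pm ae_1)}$ yields $\psi_\rho(te_1)\ge c|t|$ for $|t|\le a$.

Consider the finite chain of overlapping balls formed by $B_{\rho/2}(0)$ and
$B_{t_j/2}(\pm t_je_1)$, where $t_j=\min\{2^{j-1}\rho,a\}$ and $j=0,1,\dots$ runs until $t_j=a$.
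The doubled balls lie in $\Omega_\rho$. By the Harnack inequality \cite{Tr}, $\psi_\rho\ge c\varrho$ on
each ball of the chain, where $\varrho$ is its radius. By Morrey's inequality, the oscillation of $z$
on this ball is at most $C\varrho^{-N/p}H(u)^{1/p}$. Summing along the chain, we get
\begin{equation}\label{eq:chain}
|z(ae_1)-z(-ae_1)|\le C\rho^{-N/p}H(u)^{1/p}.
\end{equation}

The left-hand side of \eqref{eq:gap} is $H(u)+\lambda_\rho\int_{G_\rho}u^p\,dx$. If the claim fails,
then, along a sequence $\rho\to0$, there are $u_\rho\ge0$ with $\|\nabla u_\rho\|_p=1$,
$H(u_\rho)=o(\rho^N)$ and $\int_{G_\rho}u_\rho^p\,dx\to0$. A subsequence converges uniformly to some
$u\in\W(G_1)$ with $\|\nabla u\|_p^p\le1=\lambda\|u\|_p^p$. So $u$ is a positive multiple of $\phi_1$.
Then the left-hand side of \eqref{eq:chain} has a positive limit, while the right-hand side tends to
$0$. This proves \eqref{eq:gap}.

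\smallskip\noindent\textbf{Step 4: the solution.}
Since $\beta<\beta_*(G_2)$, Theorem \ref{thm:known} (iv) and Lemma \ref{lem:stable} give a positive
super-solution $w$ of $(GEV;\lambda,\beta)$ in a fixed neighbourhood of $\overline{G_2}$.
For small $\rho$ we have $w\ge c>0$ on $\overline{G_\rho}$. Define
$$
\tilde f(x,t):=
\begin{cases}
f_{\lambda_\rho,\beta}(\min\{t_+,w(x)\}),&x\in G_\rho,\\
f_{\lambda_\rho,\beta}(t_+),&x\in\Omega_\rho\setminus G_\rho.
\end{cases}
$$
By \eqref{eq:gap}, the energy of the Dirichlet problem $-\Delta_pu-\Delta_qu=\tilde f(x,u)$ in
$\Omega_\rho$ is coercive. Its minimum is negative, because
$\beta>\beta_*(\Omega_\rho)>\lambda_1(q;\Omega_\rho)$. Hence a minimizer $u$ is a non-trivial
non-negative solution. Testing with $u$ and using \eqref{eq:gap}, we get
$$
c\rho^N\|\nabla u\|_p^p\le C\left(\|\nabla u\|_p^q+\|\nabla u\|_p\right),\qquad\text{so}\qquad
\|\nabla u\|_p\le C\rho^{-N/(p-q)}.
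$$
We have $u(3\rho e_2)=0$ and $\partial G_\rho\cap\Omega_\rho\subset B_{2\rho}(0)$. By Morrey's inequality
and \eqref{eq:exponent},
$$
\max_{\partial G_\rho}u\le C\rho^{1-\frac Np-\frac N{p-q}}\to0.
$$
Thus, for small $\rho$, $u\le w$ on $\partial G_\rho$. In $G_\rho$ we have
$-\Delta_pu-\Delta_qu\le f_{\lambda,\beta}(w)\le-\Delta_pw-\Delta_qw$. By weak comparison, $u\le w$ in
$G_\rho$. So the truncation is inactive, and $u$ is a positive solution of $(GEV;\lambda_\rho,\beta)$ in
$\Omega_\rho$ with $\beta>\beta_*(\Omega_\rho)$.
\end{proof}

\section{The ratio of the first eigenvalues}

The following fact is a consequence of a recent sharp inequality of Della Pietra \cite{DP} for convex
sets. We include a direct proof of the case that we need. The inequality $g_p<g_q$ below also appears
in \cite{DP}, with a different proof.

\begin{proposition}\label{prop:ratio}
Let $N\ge2$ and $1<q<p$. The scale-invariant ratio $\lambda_1(p)^{1/p}/\lambda_1(q)^{1/q}$ is strictly
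smaller for a ball than for a sufficiently thin annulus.
\end{proposition}

\begin{proof}
Let $\mu_r$ be the first eigenvalue of $-\Delta_r$ on $(-1,1)$, with eigenfunction $\psi>0$, and let
$r'=r/(r-1)$. First eigenfunctions of annuli are radial, so the first eigenvalue of $\{R-1<|x|<R+1\}$
tends to $\mu_r$ as $R\to\infty$. Let $R_r$ be the radius of the ball whose first eigenvalue is
$\mu_r$. Then $\lambda_1(r;B_1)^{1/r}=R_r\mu_r^{1/r}$, and it suffices to prove that $R_p<R_q$.

The function $Y_r=(-\psi'/\psi)^{r-1}$ increases from $0$ to $\infty$ on $(0,1)$ and satisfies
$Y_r'=\mu_r+(r-1)Y_r^{r'}$. The function $g_r=Y_r/Y_r'$ is positive in $(0,1)$ and vanishes at both
ends. Differentiation gives
$$
1-g_r'=\frac{rY_r^{r'}}{Y_r'}\in(0,r'),\qquad g_r'(0)=1,\qquad
-g_rg_r''=(1-g_r')(r'-1+g_r').
$$
If $g_p-g_q$ had a non-negative maximum at an interior point, these relations and $p'<q'$ would give
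$(g_p-g_q)''>0$ there. Hence $g_p<g_q$ in $(0,1)$.

For the radial eigenfunction $\phi$ of $B_{R_r}$, write $(-\phi'/\phi)^{r-1}=Y_r(\vartheta_r)$. Then
$$
\vartheta_r'(t)=1-\frac{N-1}t\,g_r(\vartheta_r(t)),\qquad\vartheta_r(0)=0,\quad\vartheta_r(R_r)=1.
$$
Put $\zeta=\vartheta_p-\vartheta_q$. Since $g_q$ increases near $0$, for small $t>0$ the inequality
$\zeta(t)\le0$ implies $\zeta'(t)>0$. As $\zeta(0)=0$, it follows that $\zeta>0$ for small $t>0$.
Since $g_q$ is Lipschitz and $g_p<g_q$, we have $\zeta'\ge-C|\zeta|/t$. By Gronwall's inequality,
$\zeta>0$ up to and including $\min\{R_p,R_q\}$. Therefore $R_p<R_q$.
\end{proof}

\end{document}
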